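\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\begin{document}
\title[Strong peak functions by a telescoping series]{Strong peak points and
a telescoping series with applications to denseness of strong peak functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a telescoping series of powers of one peak function, we give a direct
proof of a theorem of J.~Kim and H.~J.~Lee: if $K$ is a complete metric space
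and $A$ is a closed subspace of $C_b(K:X)$ which is stable under powers, then
the strong peak points are norming exactly when the strong peak functions form
a dense $G_\delta$ subset of $A$. The approximating function is given by a
formula, and no category argument, variational principle or iteration is
needed. The peak point can be prescribed, and the denseness holds on every
Hausdorff space $K$. The same formula applies to numerical strong peak
functions.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $K$ be a Hausdorff space and let $X$ be a real or complex Banach space,
with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. The bounded
continuous maps of $K$ into $X$ form a Banach space $C_b(K:X)$ under the
supremum norm, written $C_b(K)$ in the scalar case. A sequence $\{t_n\}$ in
$K$ is \emph{maximizing} for $f\in C_b(K:X)$ if $\|f(t_n)\|\to\|f\|$. We call
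$f\neq0$ a \emph{strong peak function} at $w$ if all its maximizing sequences
converge to $w$. In that case $f$ attains its norm at $w$ and nowhere else.

Let $A$ be a subspace of $C_b(K:X)$, always assumed to be different from
$\{0\}$. The points at which some member of $A$ is a strong peak function are
the \emph{strong peak points} for $A$, and they form the set $\rho A$. A set
$F\subset K$ is \emph{norming} for $A$ if $\sup_{t\in F}\|f(t)\|=\|f\|$ for
all $f\in A$. We say that $A$ is \emph{stable under powers} if
\[
(x^*\circ f)^m\,x\in A\qquad
\text{whenever } f\in A,\ x^*\in X^*,\ x\in X \text{ and } m=1,2,\dots.
\]
Every subalgebra of $C_b(K)$ has this property.

Choi, Lee and Song \cite{CLS07} observed that $\rho A$ is norming whenever
the strong peak functions are dense in $A$. The main theorem of Kim and Lee
\cite[Theorem~2.1]{KL09} supplies the converse when $K$ is a complete metric
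space and $A$ is closed and stable under powers. Their argument, an earlier
form of which is in \cite{Lee07}, follows the variational principle of
Deville, Godefroy and Zizler \cite{DGZ93}. They show that certain open sets of
perturbations are dense and take a perturbation in all of them by Baire's
theorem. The peak point is then found as the limit of a Cauchy sequence of
approximate peak points. The $G_\delta$ property is quoted from \cite{KL07}.

The paper is arranged as follows. In section 2 we prove the theorem by fixing
the peak point first. Given $f\in A$ and $w\in\rho A$, we write down a function
which peaks strongly at $w$, and one telescoping estimate shows that it does
so. This step uses neither completeness nor a metric. We also include the
short known arguments for the converse \cite{CLS07} and for the $G_\delta$
property \cite{KL07}, so that the whole proof relies only on the Hahn--Banach
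theorem. In section 3 the same estimate replaces a second category argument of
\cite{KL09}, which concerns the numerical radius.

The idea of summing a series of powers of peak functions goes back to Bishop
(see \cite{Bis59} and \cite[Section~2.4]{Bro69}). Lemma~\ref{lem:series} is a
variant of the additive Bishop lemma of Tonev and Yates \cite{TY09} for
uniform algebras; see also \cite[Section~5]{HOS21}. Such lemmas are usually
proved by fixing geometric coefficients and selecting a peak function for each
of a sequence of level sets. Here we use all the powers of one function and
read the coefficients off $f$, which is why the estimate telescopes. Related
approximation theorems of Bishop--Phelps--Bollob\'as type are obtained in
\cite{DGK+19, KL19} for complex algebras of holomorphic functions. They rest
on Urysohn-type lemmas of the kind introduced in \cite{CGK13}, which we do not
need.

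\section{Denseness of strong peak functions}

The following lemma moves the maximum of a function to a given strong peak
point.

\begin{lem}\label{lem:series}
Let $f\in C_b(K:X)$ and $\eps>0$, and let $\varphi\in C_b(K)$ be a strong peak
function at $w$ with $\varphi(w)=1$. Put $r_0=\|f\|$,
\[
r_m=\sup\{\|f(t)\| : |\varphi(t)|^m\geq 1/2\}\quad(m\geq1),
\]
and
\begin{equation}\label{eq:h}
h=\eps\varphi+2\sum_{m=1}^\infty (r_{m-1}-r_m)\,\varphi^m .
\end{equation}
Then the series converges in $C_b(K)$, we have
$\|h\|=h(w)=\eps+2(\|f\|-\|f(w)\|)$, and
\begin{equation}\label{eq:key}
\|f(t)\|+|h(t)|\leq \|f(w)\|+h(w)-\eps\,(1-|\varphi(t)|)\qquad(t\in K).
\end{equation}
\end{lem}

\begin{proof}
Since $|\varphi|\leq1$, the sequence $\{r_m\}$ decreases to a limit $r$.
Choose $t_m$ with $|\varphi(t_m)|^m\geq1/2$ and $\|f(t_m)\|>r_m-1/m$. Then
$|\varphi(t_m)|\to1$, so $t_m\to w$ and $r=\|f(w)\|$. The coefficients in
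\eqref{eq:h} are nonnegative and add up to $\eps+2(r_0-r)$. This gives the
first two assertions, and shows that the right side of \eqref{eq:key} equals
$2r_0-r+\eps|\varphi(t)|$.

For $t=w$, \eqref{eq:key} is an equality. For $t\neq w$ we have
$|\varphi(t)|<1$, so there is a least $N\geq0$ with $|\varphi(t)|^{N+1}<1/2$.
Then $\|f(t)\|\leq r_N$, while $2|\varphi(t)|^m$ is at most $2$ for $m\leq N$
and at most $1$ for $m>N$. Hence
\begin{align*}
\|f(t)\|+|h(t)|&\leq r_N+\eps|\varphi(t)|+2(r_0-r_N)+(r_N-r)\\
&=2r_0-r+\eps|\varphi(t)|.\qedhere
\end{align*}
\end{proof}

\begin{thm}[Kim and Lee]\label{thm:main}
Suppose that $K$ is a complete metric space and that $A$ is a closed subspace
of $C_b(K:X)$ which is stable under powers. Then $\rho A$ is norming for $A$
if and only if the strong peak functions in $A$ form a dense $G_\delta$ subset
of $A$.
\end{thm}

\begin{proof}
\emph{Denseness.} Suppose that $\rho A$ is norming. Given $f\in A$ and
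$\eps>0$, take $w\in\rho A$ with $\|f(w)\|>\|f\|-\eps$, and write
$f(w)=\|f(w)\|u$ with $u\in S_X$. Let $q\in A$ be a strong peak function at
$w$ of norm one, and let $x^*\in S_{X^*}$ satisfy $x^*q(w)=1$. Since
$|x^*q(t)|\leq\|q(t)\|$, the function $\varphi=x^*\circ q$ is also a strong
peak function at $w$. With $h$ as in \eqref{eq:h}, set
\[
g=f+hu .
\]
Then $g\in A$, because $A$ is closed and contains each $\varphi^mu$, and
$\|g-f\|=\|h\|<3\eps$. Moreover $\|g(w)\|=\|f(w)\|+h(w)>0$, so \eqref{eq:key}
gives
\[
\|g(t)\|\leq\|g(w)\|-\eps\,(1-|\varphi(t)|)\qquad(t\in K).
\]
Thus a maximizing sequence for $g$ is maximizing for $\varphi$, and it
converges to $w$. So $g$ is a strong peak function at $w$.

\emph{The converse.} If $f\in A$ and $g\in A$ is a strong peak function at
$w$, then $w\in\rho A$ and
\begin{equation}\label{eq:converse}
\|f(w)\|\geq\|g\|-\|f-g\|\geq\|f\|-2\|f-g\| .
\end{equation}
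Hence $\rho A$ is norming if such functions $g$ are dense.

\emph{The $G_\delta$ property.} With the convention $\sup\emptyset=0$, let
\[
U_n=\bigcup_{F\subset K,\ \diam F\leq 1/n}
\Big\{f\in A:\ \sup_{t\notin F}\|f(t)\|<\|f\|\Big\}.
\]
Both sides of the inequality are continuous in $f$, so $U_n$ is open. A strong
peak function at $w$ lies in every $U_n$: take for $F$ the ball of radius
$1/(2n)$ about $w$. Conversely, let $f\in\bigcap_nU_n$. Then $f\neq0$, and for
each $n$ a maximizing sequence for $f$ stays eventually in a set of diameter
at most $1/n$. So every maximizing sequence is Cauchy and converges. Any two
have the same limit, since interlacing them gives a third. Therefore
$\bigcap_nU_n$ is the set of strong peak functions in $A$.
\end{proof}

The metric entered only in the last paragraph, and the function $g$ can be
formed at any strong peak point. So we have also proved the following.

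\begin{cor}\label{cor:hausdorff}
Let $K$ be a Hausdorff space and let $A$ be a closed subspace of $C_b(K:X)$
which is stable under powers. For $w\in\rho A$, let $P_w$ be the set of strong
peak functions at $w$ in $A$. Then
\[
\tfrac12\big(\|f\|-\|f(w)\|\big)\leq\dist(f,P_w)\leq2\big(\|f\|-\|f(w)\|\big)
\qquad(f\in A).
\]
In particular, the strong peak functions are dense in $A$ if and only if
$\rho A$ is norming.
\end{cor}

\begin{proof}
The lower bound is \eqref{eq:converse}. For the upper bound, the function
$g=f+hu$ above lies in $P_w$ and satisfies
$\|g-f\|=\eps+2(\|f\|-\|f(w)\|)$, where $\eps>0$ is arbitrary.
\end{proof}

\begin{rem}
In this generality the strong peak functions can be dense and yet of first
category. Let $K=\mathbb{Q}\cap[0,1]$ and let $A$ consist of the restrictions
to $K$ of the functions in $C[0,1]$. The functions $t\mapsto1-|t-w|$ show that
$\rho A=K$, so the strong peak functions are dense. They are covered by the
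countably many closed sets $\{f\in A:|f(w)|=\|f\|\}$, $w\in K$. Each of these
sets has empty interior, as one sees by adding a small bump which is centered
near $w$ and vanishes at $w$. Thus completeness cannot be dropped from the
$G_\delta$ part of Theorem~\ref{thm:main}.
\end{rem}

\section{Denseness of numerical strong peak functions}

Let $X\neq\{0\}$ be a complex Banach space. We write $\mathcal{A}(B_X:X)$
either for the space of all $f\in C_b(B_X:X)$ which are holomorphic in the
open ball, or for its subspace of uniformly continuous functions. The
corresponding scalar algebra is $\mathcal{A}(B_X)$. Give
\[
\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}:x^*(x)=1\}
\]
the product of the norm and weak-$*$ topologies. The formula
$\tilde f(x,x^*)=x^*f(x)$ defines a linear contraction $f\mapsto\tilde f$ from
$\mathcal{A}(B_X:X)$ into $C_b(\Pi(X))$. The \emph{numerical radius} of $f$ is
$v(f)=\|\tilde f\|$, and $f$ is a \emph{numerical strong peak function}
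\cite{KL07} if $\tilde f$ is a strong peak function. A point $x\in S_X$ is
\emph{smooth} if $(x,x^*)\in\Pi(X)$ for only one $x^*$.

For completely metrizable $\Pi(X)$, the next result is
\cite[Proposition~2.5]{KL09}.

\begin{prop}
Let $\Gamma$ be the set of all $(x,x^*)\in\Pi(X)$ such that $x$ is smooth and
belongs to $\rho\mathcal{A}(B_X)$. Suppose that $v(f)=\sup_\Gamma|\tilde f|$
for every $f\in\mathcal{A}(B_X:X)$. Then the numerical strong peak functions
are dense in $\mathcal{A}(B_X:X)$. If $\Pi(X)$ is completely metrizable, they
also form a $G_\delta$ set.
\end{prop}

\begin{proof}
Given $f$ and $\eps>0$, take $(w,w^*)\in\Gamma$ with $|w^*f(w)|>v(f)-\eps$,
and write $w^*f(w)=\lambda|w^*f(w)|$ with $|\lambda|=1$. Let
$p\in\mathcal{A}(B_X)$ be a strong peak function at $w$ with $p(w)=1$. If
$(x_n,x_n^*)\in\Pi(X)$ and $|p(x_n)|\to1$, then $x_n\to w$ and so
$x_n^*(w)\to1$. By smoothness, $w^*$ is the only cluster point of $\{x_n^*\}$
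in the weak-$*$ compact set $B_{X^*}$. Hence $\varphi(x,x^*)=p(x)$ is a strong
peak function on $\Pi(X)$ at $(w,w^*)$.

Apply Lemma~\ref{lem:series} to $\tilde f$ and $\varphi$. The function $h$ is
a uniformly convergent series in the powers of $p$, so it may be regarded as
an element of $\mathcal{A}(B_X)$. Put $g=f+\lambda hw$. Then
$g\in\mathcal{A}(B_X:X)$ and $\|g-f\|<3\eps$. Also
$|\tilde g|\leq|\tilde f|+|h|$, with equality at $(w,w^*)$. By \eqref{eq:key},
$\tilde g$ is a strong peak function at $(w,w^*)$.

If $\Pi(X)$ is completely metrizable, the last part of the proof of
Theorem~\ref{thm:main} shows that the strong peak functions form a $G_\delta$
set in $C_b(\Pi(X))$. Its inverse image under $f\mapsto\tilde f$ is again a
$G_\delta$ set.
\end{proof}

\end{document}
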